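\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\Diamond}
\newcommand{\Ax}{\mathrm A}

\title{Beyond the Modal Cube: Complexity of Graded Modal Logics\\ over All Horn Classes of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity of graded modal logic is known over the fifteen classes of frames that form the modal cube. We prove that this logic is decidable over \emph{every} class of frames defined by a universal Horn sentence. Two decidable properties divide such sentences into four types. With numbers in unary, the type determines the exact complexity of local, global and combined satisfiability, which is \NP, \PSpace, \ExpTime{} or \NExpTime. With numbers in binary, the same classification holds for all sentences with tree-shaped premises. For other equality-free sentences it can fail in only one type, where the coding of numbers can raise the complexity from \NP{} to \NExpTime. Our main construction does not need the Horn condition, and gives a \NExpTime{} bound over every universally definable class of transitive frames. Finally, we show that the decidability theorem fails for the converse modality, even without counting.
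\end{abstract}

\section{Introduction}

The modal logics used in computer science differ in the modalities they offer and in the conditions they impose on the accessibility relation. Two common additions to the basic language are the \emph{graded} modalities, where $\D_{\ge n}\varphi$ asks for at least $n$ successors satisfying $\varphi$, and the \emph{converse} modality, where $\D^-\varphi$ asks for a predecessor satisfying $\varphi$. A language and a class of frames give three decision problems. \emph{Local} satisfiability asks whether a formula can be true at some world, and \emph{global} satisfiability whether it can be true at all worlds. \emph{Combined} satisfiability asks whether one formula can be true somewhere while another is true everywhere.

For graded languages, the classification has so far concerned the \emph{modal cube}: the fifteen classes obtained from reflexivity, seriality, symmetry, transitivity and the Euclidean property. \citet{KP09} classified local satisfiability without converse. \citet{Zol17} proved undecidability over transitive frames when predecessors can be counted too. \citet{BKW21} settled the remaining cases with converse, using a result of \citet{GGI19} for the exact bound in one of them.

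For the basic language we know far more. The conditions of the cube other than seriality are universal Horn sentences, and \citet{HS08} conjectured that every such sentence gives a decidable logic. \citet{MOK15} proved the conjecture. They showed that, for consistent sentences, local satisfiability is complete for \NP{} or \PSpace, and global satisfiability for \NP, \PSpace{} or \ExpTime. For arbitrary universal sentences there is no effective classification \citep{Mic26}.

Our aim is to find out whether the theory of Horn classes survives counting and converse. The answer is positive for counting and negative for converse. To state it, consider the conditions
\[
 \Ax_{i,j}:\qquad \forall uxy\,(uR^ix\wedge uR^jy\to xRy).
\]
Reflexivity, symmetry, transitivity and the Euclidean property are $\Ax_{0,0}$, $\Ax_{1,0}$, $\Ax_{0,2}$ and $\Ax_{1,1}$. Call a frame \emph{endless} if every world has a successor and a predecessor. For a universal sentence $\Phi$, let $E(\Phi)$ be the set of pairs $(i,j)$ such that $\Ax_{i,j}$ holds in all endless frames satisfying $\Phi$. We say that $\Phi$ \emph{forces long edges} if $(0,d+1)\in E(\Phi)$ for some $d\ge1$, and that it \emph{merges forks} if $(1,2)\in E(\Phi)$. These two properties define the four \emph{types} of Table~\ref{tab}.

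\begin{table}[ht]
\centering\small
\begin{tabular}{lccllll}
\hline
type & long edges & merges forks & examples & local & global & combined\\
\hline
branching & no & no & K, T, KB & \PSpace & \ExpTime & \ExpTime\\
layered & no & yes & $\Ax_{1,2}$ & \NP & \PSpace & \PSpace\\
ordered & yes & no & K4, S4, $\Ax_{0,3}$ & \NExpTime & \NP & \NExpTime\\
cyclic & yes & yes & K5, S5, $\Ax_{2,0}$ & \NP$^\dagger$ & \NP & \NP$^\dagger$\\
\hline
\end{tabular}
\caption{Graded modal logic over universal Horn classes of frames.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a satisfiable universal Horn sentence, possibly with equality. Local, global and combined satisfiability of graded modal logic over the frames satisfying $\Phi$ are decidable, and the type of $\Phi$ is computable. Moreover:
\begin{enumerate}
\item With numbers in unary, the three problems are complete for the classes in Table~\ref{tab}.
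\item With numbers in binary and $\Phi$ equality-free, the same holds for all entries not marked~$\dagger$. The two marked problems are in \NExpTime. They are \NP-complete if all clauses of $\Phi$ have tree premises, and they are \NExpTime-complete for some $\Phi$.
\end{enumerate}
\end{theorem}

Tree premises are defined in Section~\ref{s:prelim}. All the conditions $\Ax_{i,j}$ have them.

Counting breaks the usual approach to Horn classes, which is to unravel a model into a tree and close the tree under the clauses. The closure gives a world several copies of one successor, and so can falsify $\D_{\le n}\varphi$. The construction of \citet{KP09} for transitive frames does not apply either. It obtains finite models by adding edges, and a Horn sentence may forbid those edges; over strict partial orders, infinite models are unavoidable. Instead, we select an infinite substructure indexed by tuples of natural numbers, and make it regular with Ramsey's theorem. This works for all universal sentences that force long edges.

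\begin{theorem}\label{thm:long}
Let $\Phi$ be a universal sentence that forces long edges, for instance any universal sentence implying transitivity. Over the frames satisfying $\Phi$, combined satisfiability of graded modal logic with numbers in binary is in \NExpTime. Global satisfiability is in \NP{} if the numbers are in unary or $\Phi$ is equality-free.
\end{theorem}

This extends both the upper bound of \citet{KP09} for the class of all transitive frames and the bounds of \citet{MO13} for the basic language over universal classes of transitive frames.

In the cube, converse causes undecidability only together with counting. Outside the cube it does so alone.

\begin{theorem}\label{thm:conv}
There is an equality-free universal Horn sentence, true in all trees, over whose frames local and global satisfiability of the ungraded language with converse are undecidable.
\end{theorem}

\noindent\emph{Related work and borrowed ideas.}
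Sorting Horn sentences by long edges and merged forks is an idea of \citet{MOK15}. Our definitions through endless frames are a variant of theirs, and we prove everything we need about them. Stretching a finite homogeneous structure goes back to \citet{Ram30} and \citet{EM56}. Our treatment of binary numbers uses the argument of \citet{ES06}, which \citet{PH08} also used for one-variable counting logic. The lower bound for the ordered type adapts the product of two binary trees from \citet{KP09}. Theorem~\ref{thm:conv} uses a spy point \citep{BS95} and a coding of colours by oriented paths in the style of \citet{FV98}. Undecidability for Horn conditions on \emph{two} accessibility relations was shown by \citet{MOK15}.

\smallskip
\noindent\emph{Plan of the paper.}
Section~\ref{s:prelim} fixes notation, and Section~\ref{s:types} describes the four types. Section~\ref{s:long} treats long edges, Section~\ref{s:forks} merged forks, and Section~\ref{s:branch} the branching type and the remaining lower bounds. Section~\ref{s:conv} deals with converse.

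\section{Preliminaries}\label{s:prelim}

\subsection{Languages, frames and Horn sentences}

Graded formulas are built from propositional variables with Boolean connectives and the operators $\D_{\ge n}$, $n\in\N$. They are evaluated in Kripke structures $\A=\langle W,R,V\rangle$, where $\D_{\ge n}\chi$ holds at $w$ if $\chi$ holds at $n$ or more worlds of $R(w)=\{v:wRv\}$. We write $\D$ for $\D_{\ge1}$, $\Box$ for $\neg\D\neg$, and $\D_{\le n}$ for $\neg\D_{\ge n+1}$. The converse operators $\D^-$ and $\Box^-$ occur only in Section~\ref{s:conv}. A world \emph{sees} its successors. A \emph{walk} may repeat worlds, and $xR^ny$ means that a walk of length $n$ leads from $x$ to $y$. Edges of trees point away from the root.

A \emph{universal Horn sentence} is a finite conjunction of universally closed \emph{clauses}. The premise of a clause is a conjunction of atoms $xRy$, and its conclusion is $xRy$, $x=y$ or $\bot$. A clause \emph{has a tree premise} if its premise is a tree, possibly a single variable, and its conclusion is $xRy$ for nodes $x,y$ of that tree.

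The sentence $\Phi$ is always universal and fixed, so constants and polynomials may depend on it. We write $k$ for its number of variables. Thus $\Phi$ holds in a frame iff it holds in all induced subframes with at most $k$ worlds. Horn sentences are also preserved by direct products.

Given \emph{weights} $\mu:W\to\N$, the \emph{blow-up} of a structure has $\mu(w)$ copies of each world $w$, and a copy of $w$ sees a copy of $v$ iff $wRv$. An equality-free sentence holds in the blow-up iff it holds in the substructure on the support of $\mu$.

\subsection{Selecting worlds}

Fix an input $(\varphi,\psi)$ of combined satisfiability. A \emph{model} is a structure whose frame satisfies $\Phi$, with $\varphi$ true somewhere and $\psi$ true everywhere. Local and global satisfiability are the cases $\psi=\top$ and $\varphi=\top$. Let $\chi_1,\dots,\chi_m$ be the subformulas of the input, and let $N$ be the maximum of $1$ and the numbers in it.

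The \emph{label} of a world is the set of those $\chi_i$ that are true at it. Conversely, call a labelling of a frame \emph{correct} if it respects the Boolean connectives, and a subformula $\D_{\ge n}\chi$ is in the label of $w$ iff $w$ has at least $n$ successors labelled with $\chi$. A correct labelling is the labelling of a Kripke structure.

For $X\subseteq W$, let $\#X$ be the vector whose $i$-th entry is the number of worlds of $X$ labelled with $\chi_i$, capped at $N$. Every $X$ has a \emph{sample}: a subset $X'$ with at most $mN$ elements and $\#X'=\#X$. A set $Y$ is \emph{saturated} if
\[
 \#(R(y)\cap Y)=\#R(y)\qquad\text{for all }y\in Y.
\]
The labelling stays correct on a saturated set. So a saturated subset of a model is a model, provided it contains a world labelled with $\varphi$.

We often treat two cases together: case (U), where numbers are in unary, and case (B), where numbers are in binary and $\Phi$ is equality-free.

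\begin{lemma}\label{l:support}
Let $(v_x)_{x\in X}$ be vectors in $\{0,\dots,N\}^q$. There is $\mu:X\to\{0,\dots,N\}$, vanishing wherever $v_x=0$, such that $\sum\mu(x)v_x$ and $\sum v_x$ agree after capping their entries at $N$. We may require either (a) that $\mu\le1$ and its support has at most $qN$ elements, or (b) that its support has size polynomial in $q$ and $\log N$.
\end{lemma}
\begin{proof}
For (a), keep for each coordinate $N$ vectors that are nonzero there, or all of them if there are fewer. For (b), take an $\N$-valued weighting with exactly the same sum as in (a) and with the smallest support, say of size $s$. If $2^s>(sN+1)^q$, two different subsets $P,Q$ of the support have the same unweighted sum. We may assume that they are disjoint and $P\ne\emptyset$. Subtract the least weight in $P$ from all weights in $P$ and add it to all weights in $Q$. This keeps the sum and shrinks the support. Hence $2^s\le(sN+1)^q$, which gives the bound. Finally, lower all weights above $N$ to $N$.
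\end{proof}

Given a set $X$ of worlds and sets $A_1,\dots,A_t$, apply the lemma to the $0/1$ vectors that record, for $x\in X$ and each pair $(j,i)$, whether $x$ lies in $A_j$ and is labelled with $\chi_i$. Use (a) in case (U) and (b) in case (B). We call this \emph{thinning $X$ for $A_1,\dots,A_t$}. It preserves every $\#(A_j\cap X)$ when worlds are counted with their weights. The \emph{selected} worlds, those of positive weight, lie in $\bigcup_jA_j$, and their number is polynomial in $t$ and the input length. In both cases, blowing up by such weights preserves $\Phi$.

\section{Horn classes: the four types}\label{s:types}

\subsection{Worlds far from the ends}

The \emph{depth} of a world is the supremum of the lengths of walks ending in it. Its \emph{height} is the supremum of the lengths of walks starting in it. Given $\kappa$, a world is \emph{deep} if its depth is at least $\kappa$, \emph{tall} if its height is at least $\kappa$, and \emph{central} if it is both. Successors of deep worlds are deep, and predecessors of tall worlds are tall.

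\begin{lemma}\label{l:compact}
Let $(i,j)\in E(\Phi)$. For all sufficiently large $\kappa$, the following holds in every frame satisfying $\Phi$: if $uR^ix$, $uR^jy$, $u$ is deep and $x,y$ are tall, then $xRy$.
\end{lemma}
\begin{proof}
Otherwise compactness gives a frame satisfying $\Phi$ with $uR^ix$, $uR^jy$ and $\neg xRy$, with an infinite walk into $u$ and infinite walks out of $x$ and $y$. The subframe induced by these five walks is endless, satisfies $\Phi$ and violates $\Ax_{i,j}$.
\end{proof}

If $\Phi$ forces long edges, fix $d\ge1$ with $(0,d+1)\in E(\Phi)$. Fix $\kappa\ge1$ large enough for $(0,d+1)$ and for $(1,2)$, whenever these belong to $E(\Phi)$. A walk from a deep world to a tall world consists of central worlds, so long edges can be used repeatedly to shorten it. Thus, if $\Phi$ forces long edges,
\begin{equation}\label{eq:long}
 x\text{ deep},\quad y\text{ tall},\quad xR^{1+td}y\text{ for some }t\ge0\qquad\Longrightarrow\qquad xRy.
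\end{equation}

\subsection{The shape of endless frames}

Let $\T$ be the rootless tree in which every node has one parent and countably infinitely many children, and any two nodes have a common ancestor. The \emph{position} of a pair $(x,y)$ is $(i,j)$, where $i$ and $j$ are the distances from the nearest common ancestor to $x$ and to $y$. For $E\subseteq\N^2$, the frame $\T_E$ has the nodes of $\T$, with an edge from $x$ to $y$ iff the position of $(x,y)$ is in $E$. We regard $\Z$ as a frame with the edges $n\to n+1$.

\begin{lemma}\label{l:types}
Let $\Phi$ be a universal Horn sentence and $E=E(\Phi)$.
\begin{enumerate}
\item[(a)] If $\Phi$ is branching, then $E\subseteq\{(0,0),(0,1),(1,0)\}$ and $\T_E\models\Phi$.
\item[(b)] If $\Phi$ is layered, then $E\subseteq\{(i,i+1):i\in\N\}$ and $\Z\models\Phi$.
\item[(c)] If $\Phi$ is ordered, then $E\subseteq\{0\}\times\N$ and $\T_E\models\Phi$.
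\end{enumerate}
\end{lemma}
\begin{proof}
We compute in endless frames satisfying $\Phi$ and compose relations from left to right, so $\Ax_{i,j}$ reads $R^{-i}R^j\subseteq R$. Since $\mathrm{Id}\subseteq R^{-1}R$, we can \emph{cancel}: $(i+1,j+1)\in E$ implies $(i,j)\in E$. Each of the following assumptions makes $\Phi$ cyclic.
\begin{enumerate}
\item $(e,0)\in E$ with $e\ge2$. Then $R^e\subseteq R^{-1}$. If $xRy$, choose $z$ with $yR^{e-1}z$; then $zRx$, so $yR^ex$. Hence $R^{-1}=R^e$. It follows that $R^{e^2}=R^{-e}\subseteq R$ and $\mathrm{Id}\subseteq R^{e+1}$. Therefore $R^{-1}R^2=R^{e+2}\subseteq R^{e+2+(e-2)(e+1)}=R^{e^2}\subseteq R$.
\item $(1,0),(i,j)\in E$ with $i+j\ge2$. Then $R$ is symmetric, so $(i+j,0)\in E$ and item 1 applies.
\item $(1,1)\in E$. Then $R$ is reflexive and Euclidean, hence symmetric, and item 2 applies.
\item $(1,j)\in E$ with $j\ge3$. Cancelling gives $R^{j-1}\subseteq R$, so $R^n\subseteq R$ for some $n\ge j+2$. Then $(n,j)\in E$, so $(n-j,0)\in E$ and item 1 applies.
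\item $(0,0),(1,2)\in E$. Then $R^{-1}R\subseteq R^{-1}R^2\subseteq R$, and item 3 applies.
\end{enumerate}
Now suppose that $\Phi$ is not cyclic, and let $(i,j)\in E$ with $i\ge1$. If $j\ge i$, then $(1,j-i+1)\in E$. By items 3 and 4 we get $j=i+1$, and $\Phi$ merges forks. If $j<i$, then $(i-j,0)\in E$. By items 1 and 2 we get $(i,j)=(1,0)$, and $\Phi$ is branching. Together with item 5, this proves the three inclusions.

For each pair $(x,y)$ of $\T$ whose position $(i,j)$ is not in $E$, take an endless frame satisfying $\Phi$ and violating $\Ax_{i,j}$. Map the two paths that lead to $x$ and $y$ from their nearest common ancestor onto the violating walks. As the frame is endless, this map extends to a homomorphism from $\T$. The product of all these maps is a map $h$ from $\T$ into a frame satisfying $\Phi$, such that $h(x)Rh(y)$ iff the position of $(x,y)$ is in $E$.

Suppose $h(x)=h(y)$ with $x\ne y$. We may assume that the position $(i,j)$ of $(x,y)$ has $j\ge1$. A child of $y$ shows that $(i,j+1)\in E$. A child of $x$ off the path to $y$ shows that $(j,i+1)\in E$. The first is impossible in (a), and in (b) when $i=0$. The second is impossible in (c). So $h$ embeds $\T_E$ in cases (a) and (c). In case (b), its restriction to a two-way infinite path embeds $\Z$.
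\end{proof}

\begin{lemma}\label{l:compute}
The type of a universal Horn sentence is computable.
\end{lemma}
\begin{proof}
Forcing long edges and merging forks are semi-decidable, since first-order consequence is. We show that their negations are too. By Lemma~\ref{l:types}, $\Phi$ does not force long edges iff it holds in $\Z$ or in one of the four frames $\T_E$ with $(0,1)\in E\subseteq\{(0,0),(0,1),(1,0)\}$. It does not merge forks iff it holds in one of these four frames or in some $\T_{\{0\}\times S}$ with $1\in S$. Here $S$ can be taken ultimately periodic, because in the ordered type $(0,j)\in E(\Phi)$ and $j\ge1$ imply $(0,j+d)\in E(\Phi)$. Truth of $\Phi$ in each of these frames is decidable. Indeed, $k$ nodes span a subdivision of one of finitely many trees, and their edges are Presburger-definable in terms of the lengths of its segments.
\end{proof}

For tree premises the type can be read off the clauses. In endless frames such a clause is equivalent to $\Ax_{i,j}$, where $(i,j)$ is the position of its conclusion in its premise. If all these positions lie in the set from (a), then $\Phi$ is branching. Otherwise it is layered if they all lie in the set from (b), ordered if they all lie in the set from (c), and cyclic in the remaining case.

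\section{Long edges: counting in almost transitive frames}\label{s:long}

In this section $\Phi$ forces long edges. It need not be Horn until Section~\ref{s:ordlow}.

\subsection{Schemes}

We want a saturated set that stays saturated when Ramsey's theorem is applied to it. Let $[H]^r$ denote the set of $r$-element subsets of $H$.

\begin{definition}
An \emph{$(s,r)$-scheme for a world $x$} assigns to each $a\in[\N]^r$ a set $g(a)$ of at most $s$ worlds, containing $x$, so that $g[H]=\bigcup_{a\in[H]^r}g(a)$ is saturated for every infinite $H\subseteq\N$.
\end{definition}

An $(s,r)$-scheme gives an $(s,r+1)$-scheme, by ignoring the largest index. Saturation and schemes make sense for any frame with finitely many distinguished subsets, called \emph{colours}, in place of the $\chi_i$. Colours may overlap.

\begin{lemma}\label{l:trans}
Let $(X,\prec)$ be a transitive frame with $q\ge1$ colours, and let $c=10(qN)^3$. Every $x\in X$ has a $(c^{q+1},q+1)$-scheme, and some $x\in X$ has a $(c,1)$-scheme.
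\end{lemma}
\begin{proof}
Let $J(x)$ be the set of colours of which $x$ has at least $2N$ successors, and call $|J(x)|$ the \emph{rank} of $x$. If $x\prec y$ then $J(y)\subseteq J(x)$. We show by induction that a world $x$ of rank $\rho$ has a $(c^{\rho+1},\rho+1)$-scheme.

Let $Z$ consist of $x$ and its successors of rank $\rho$. All $y\in Z$ have $J(y)=J(x)$. Let $B$ consist of $x$ and all its successors that have a colour outside $J(x)$. Then $|B|\le2qN$.

A colour $i\in J(x)$ is \emph{stuck} at $y\in Z$ if $y$ has fewer than $N$ successors of colour $i$ and rank below $\rho$. In that case $y$ has more than $N$ successors of colour $i$ in $Z$, and $i$ is stuck at every successor of $y$ in $Z$. For $y\in Z$, choose a set $L(y)$ of at most $qN$ successors of rank below $\rho$ that contains $N$ worlds of each colour in $J(x)$ not stuck at $y$.

From each world of $B\cap Z$ we grow a walk inside $Z$, in rounds $0,1,2,\dots$. In each round we go through the colours. If the current colour is stuck at the current end of the walk, we extend the walk by $N$ pairwise different worlds of that colour. This is possible because each step has more than $N$ candidates. Put
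\[
 F_n=(B\cap Z)\cup\{\text{worlds added to the walks in round }n\},\qquad
 G_n=(B\setminus Z)\cup\bigcup_{y\in F_n}L(y).
\]
Then $|F_n|\le4(qN)^2$ and $|G_n|\le6(qN)^3$. Every $z\in G_n$ has rank below $\rho$, so it has a $(c^\rho,\rho)$-scheme $g_z$. (If $\rho=0$, then $G_n$ is empty.) For $a\in[\N]^\rho$ and $n$ smaller than all elements of $a$, define
\[
 g(\{n\}\cup a)=F_n\cup\bigcup_{z\in G_n}g_z(a).
\]
This set contains $x$ and has at most $c^{\rho+1}$ elements.

Let $H$ be infinite. Then $g[H]$ is the union, over $n\in H$, of the sets $F_n$ and the saturated sets $g_z[\{n'\in H:n'>n\}]$ for $z\in G_n$. In particular it contains $B$, and it contains $G_n$ for $n\in H$. It remains to check saturation at $y\in F_n$, $n\in H$, for each colour $i$. If $i\notin J(x)$, all successors of $y$ of colour $i$ lie in $B$. If $i\in J(x)$ is not stuck at $y$, then $L(y)$ contains $N$ of them. If $i$ is stuck at $y$, take $n'\in H$ with $n'>n$. Round $n'$ adds $N$ different worlds of colour $i$ to the walk through $y$, and they are successors of $y$ by transitivity. This completes the induction.

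If $x$ has the least rank in $X$, all $G_n$ are empty, and $\{n\}\mapsto F_n$ is a $(c,1)$-scheme.
\end{proof}

\begin{lemma}\label{l:scheme}
Let $r=md+1$, $c=10(mdN)^3$ and $s=(mN+1)^{2\kappa}(c^r+1)$. Every world $w$ of a model has an $(s,r)$-scheme.
\end{lemma}
\begin{proof}
Let $C$ be the set of central worlds. On $X=C\times\Z_d$ define
\[
 (x,e)\prec(y,e')\quad\text{iff}\quad xR^ny\text{ for some }n\ge1\text{ with }n\equiv e'-e\pmod d.
\]
This relation is transitive. By \eqref{eq:long}, $(x,e)\prec(y,e+1)$ iff $xRy$. Give $(y,e)$ the colour $(i,e)$ whenever $y$ is labelled with $\chi_i$. There are $md$ colours. The projection $Y\subseteq C$ of a saturated subset of $X$ satisfies
\begin{equation}\label{eq:proj}
 \#(R(y)\cap Y)=\#(R(y)\cap C)\qquad\text{for all }y\in Y.
\end{equation}
For $x\in C$, let $g_x$ be the projection of a $(c^r,r)$-scheme for $(x,0)$.

Start from $w$, and add a sample of $R(y)$ for every non-deep world $y$ obtained. Depth increases at each step, so this gives a set $Y_0$ of at most $(mN+1)^\kappa$ worlds. Next, fix for every world $y$ a sample $S(y)$ of its non-tall successors. Let $g(a)$ be the closure under $S$ of
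\[
 Y_0\cup\bigcup_{x\in Y_0\cap C}g_x(a).
\]
The added worlds have heights below $\kappa$, which decrease at each step. So the closure takes at most $\kappa$ steps, and $|g(a)|\le s$.

Let $H$ be infinite and $y\in g[H]$. If $y$ is not tall, $S(y)$ is a sample of $R(y)$. If $y$ is tall but not deep, it lies in $Y_0$ together with a sample of $R(y)$. If $y$ is central, it lies in some $g_x[H]$. Its successors are central or non-tall, and the two kinds are covered by \eqref{eq:proj} and by $S(y)$. So $g[H]$ is saturated.
\end{proof}

\subsection{Finite descriptions of infinite models}

A \emph{term over} $I\subseteq\N$ is a pair $(\sigma,a)$ with $1\le\sigma\le s$ and $a\in[I]^r$. The elements of $a$ are its \emph{indices}. A map $f$ from the terms over $I$ to a labelled frame is \emph{homogeneous} if, for any terms $t,t'$, the labels of $f(t),f(t')$ and the truth of $f(t)=f(t')$ and of $f(t)Rf(t')$ are unchanged by order-preserving renamings, within $I$, of the indices of $t$ and $t'$.

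\begin{definition}
Let $p=\max(k,3,mN+1)$. An \emph{$(s,r)$-template} is a labelled frame $\B$ with a homogeneous map $f$ from the terms over $\{0,\dots,pr-1\}$ onto $\B$, such that:
\begin{enumerate}
\item[(i)] $\B$ satisfies $\Phi$, its labels respect the Boolean connectives, all labels contain $\psi$, and some label contains $\varphi$;
\item[(ii)] if a subformula $\D_{\ge n}\chi$ is not in the label of a world, that world has fewer than $n$ successors labelled with $\chi$;
\item[(iii)] if $\D_{\ge n}\chi$ is in the label of a world $f(\sigma,\{0,\dots,r-1\})$, that world has at least $n$ successors labelled with $\chi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:template}
If some world satisfying $\varphi$ in a model has an $(s,r)$-scheme, then an $(s,r)$-template exists. If a template exists, then a model exists.
\end{lemma}
\begin{proof}
Given a scheme $g$, list each $g(a)$ as $f(1,a),\dots,f(s,a)$, with repetitions allowed. Colour each $2r$-element subset of $\N$ by the labels, equalities and edges among the values of the terms over it, with indices replaced by their ranks in the subset. By Ramsey's theorem there is an infinite monochromatic set $H$. The indices of two terms over $H$ can be padded to a $2r$-element set with larger elements of $H$, so $f$ is homogeneous on $H$. Rename $H$ to $\N$. The image of $f$ is saturated and contains a world labelled with $\varphi$, so it is a model.

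Let $\B$ be the image of the terms with indices below $pr$. It inherits (i) and (ii); note that the label of $f(\sigma,a)$ depends only on $\sigma$. For (iii), take a sample of the successors of $f(\sigma,\{0,\dots,r-1\})$ in the image of $f$. It is named by at most $mN$ terms. Move their indices, together with $0,\dots,r-1$, onto an initial segment of $\N$, preserving the order. This fixes $0,\dots,r-1$, and by homogeneity it gives the required distinct successors inside $\B$.

Conversely, take a template. Define labels, edges and a relation $\sim$ on all terms over $\N$ by renaming indices into $\{0,\dots,pr-1\}$ in an order-preserving way and copying labels, edges and equality from $\B$. This is well defined by homogeneity. Any $p$ terms can be renamed simultaneously. Since $p\ge3$, the relation $\sim$ is a congruence, and any $p$ worlds of the quotient induce a substructure that embeds in $\B$. As $p\ge k$ and $p\ge N+1$, the quotient satisfies (i) and (ii).

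For any term $(\sigma,a)$, some increasing map $\{0,\dots,pr-1\}\to\N$ sends $\{0,\dots,r-1\}$ onto $a$. This map embeds $\B$ in the quotient, so the conclusion of (iii) holds at every world. The labelling is therefore correct.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Lemmas~\ref{l:scheme} and~\ref{l:template}, a model exists iff there is a template with the parameters of Lemma~\ref{l:scheme}. It has at most $s(pr)^r$ terms, which is exponential in the input length even with numbers in binary. We guess it and check it in time polynomial in its size. This gives the \NExpTime{} bound.

Consider global satisfiability. If a model has a world without successors, that world alone is a model, and we can guess it. Otherwise all worlds are tall, and the set $C$ of central worlds is nonempty and closed under successors. Define $(X,\prec)$ as in Lemma~\ref{l:scheme}. By \eqref{eq:proj}, the $(c,1)$-scheme of Lemma~\ref{l:trans} projects to a $(c,1)$-scheme in the model. In case (U), a $(c,1)$-template has polynomial size, so the problem is in \NP.

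In case (B), count for each point of $X$ its successors of each colour, capped at $N$. Choose $x\in X$ minimizing the sum of these counts. All successors of $x$ have the same counts as $x$. There are two possibilities.

Suppose that some count lies strictly between $0$ and $N$, and let $z=(w,e)$ be a successor of $x$ of that colour. Every successor of $x$ has the same successors of that colour as $x$. So every successor of $z$ is also a predecessor of $z$. Hence, if $wR^nv$ and $wR^{n'}v'$ with $n,n'\ge1$ and $n\equiv n'\pmod d$, then $(v,e+n)$ and $(v',e+n)$ see each other. It follows that $v$ and $v'$ have the same successors and predecessors in $C$. The worlds reachable from $w$ thus form a model with at most $d$ classes of such twins. Thinning each class for itself gives a model that is a blow-up of a structure of polynomial size.

Suppose instead that all counts are $0$ or $N$. Let $\psi^\flat$ be $\psi$ with every $\D_{\ge n}$, $n\ge1$, replaced by $\D$. Then $\psi^\flat$ holds globally in the substructure generated by the first coordinate of $x$. Conversely, taking $N$ copies of each world of a global model of $\psi^\flat$ gives a global model of $\psi$.

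So it suffices to guess either a weighted model of $\psi$ of polynomial size or a certificate for $\psi^\flat$, to which case (U) applies.
\end{proof}

\subsection{The lower bound for the ordered type}\label{s:ordlow}

We use the following \NExpTime-complete problem \citep[see][]{BGG97}. Given $n\ge1$ in unary, a finite set of tiles with horizontal and vertical matching conditions, and a tile $t_0$, can the $2^n\times2^n$ square be tiled with $t_0$ at the origin?

\begin{lemma}\label{l:ordlow}
If the Horn sentence $\Phi$ is ordered, local satisfiability is \NExpTime-hard, even when only $\D$ and $\D_{\le1}$ are used.
\end{lemma}
\begin{proof}
We force a world for each pair $(u,v)$ of binary words of length at most $n$. The pairs of full length are the cells of the square. We use variables $\ell_{ij}$ for $0\le i,j\le n$, bits $x_1,\dots,x_n$ and $y_1,\dots,y_n$ with the most significant first, and a variable for each tile. Put $\lambda_{ij}=\ell_{ij}\wedge\D^\kappa\top$ and $\lambda=\bigvee_{i,j}\lambda_{ij}$. Let $\eta_{ij}$ be the conjunction of the following formulas.
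\begin{itemize}
\item If $i<n$: $\D(\lambda_{i+1,j}\wedge x_{i+1})\wedge\D(\lambda_{i+1,j}\wedge\neg x_{i+1})$. Symmetrically if $j<n$.
\item If $i,j<n$: $\D_{\le1}(\lambda_{i+1,j+1}\wedge\beta\wedge\beta')$ for all literals $\beta$ over $x_{i+1}$ and $\beta'$ over $y_{j+1}$.
\item If $i<n=j$: for all tiles $t,t'$ that do not match horizontally,
\[
 \neg\D(\lambda_{nn}\wedge t\wedge[x_{i+1}\cdots x_n=01\cdots1])\ \vee\ \neg\D(\lambda_{nn}\wedge t'\wedge[x_{i+1}\cdots x_n=10\cdots0]).
\]
Symmetrically, with the vertical conditions, if $j<n=i$.
\end{itemize}
Let $\Theta$ say that $\lambda_{ij}$ implies $\D^{d-1}\eta_{ij}$; that $\lambda_{ij}\wedge\beta$ implies $\Box^d(\lambda\to\beta)$ for each literal $\beta$ over $x_1,\dots,x_i,y_1,\dots,y_j$; and that a $\lambda_{nn}$-world has exactly one tile, which is $t_0$ if all its bits are $0$. Our formula is
\[
 \varphi=\D^\kappa(\D\lambda_{00}\wedge\Box\Theta).
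\]

Suppose $\varphi$ has a model. Some deep world $o$ satisfies $\D\lambda_{00}\wedge\Box\Theta$. By induction on $|u|+|v|$ we choose worlds $e(u,v)$ and $z(u,v)$ such that:
\begin{itemize}
\item $e(u,v)$ satisfies $\lambda_{|u||v|}$, and its leading bits spell $u$ and $v$;
\item $e(u,v)\,R^{d-1}\,z(u,v)$, and $z(u,v)$ satisfies $\eta_{|u||v|}$;
\item $o$ sees $e(\varepsilon,\varepsilon)$, and $z(u,v)$ sees $e(ub,v)$ and $e(u,vb)$ for $b\in\{0,1\}$, where these are defined.
\end{itemize}
By \eqref{eq:long}, $o$ sees each $e(u,v)$ once it is chosen. So $\Theta$ holds there and provides $z(u,v)$. If $u$ or $v$ is empty, $e(u,v)$ has to be a successor of just one given world, which provides it. For $e(ub,vb')$ there are two candidates with the right bits: a successor of $z(u,vb')$ and a successor of $z(ub,v)$. Both are tall and are reached from $z(u,v)$ in $d+1$ steps. So $z(u,v)$ sees both, and its $\D_{\le1}$ conjunct makes them equal.

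By \eqref{eq:long} again, for $|u|<n=|v|$ the world $z(u,v)$ sees the cells $e(u01\cdots1,v)$ and $e(u10\cdots0,v)$, so their tiles match. Every horizontally adjacent pair has this form, and vertical pairs are symmetric. We have obtained a tiling.

Conversely, suppose that a tiling exists. In the binary tree of words of length at most $n$, replace each word by a path with places $0,\dots,(n+1)d-1$. Extend the path of $\varepsilon$ infinitely backwards and the paths of the words of length $n$ infinitely forwards. Regard the result as a subtree of $\T$. Our worlds are the triples $(u,v,t)$ with $0\le t<d$, together with all $(\varepsilon,\varepsilon,t)$ for $t<0$ and all $(u,v,t)$ for $|u|=|v|=n$ and $t\ge d$. Identify $(u,v,t)$ with the pair
\[
 \bigl(\text{place }d|v|+t\text{ on the path of }u,\ \ \text{place }d|u|+t\text{ on the path of }v\bigr)
\]
in $\T_E\times\T_E$, where $E=E(\Phi)$. The induced subframe satisfies $\Phi$ by Lemma~\ref{l:types}(c).

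Since $E\subseteq\{0\}\times\N$, an edge from $(u,v,t)$ to $(u',v',t')$ implies that $u,v$ are prefixes of $u',v'$. Since $(0,1)$ and $(0,nd+1)$ are in $E$, the world $(u,v,t)$ sees $(u,v,t+1)$, and $(u,v,d-1)$ sees $(ub,v,0)$ and $(u,vb,0)$, whenever these exist. Put $\ell_{|u||v|}$, the bits of $u$ and $v$, and for cells the tile, at $(u,v,0)$, and make all variables false elsewhere. Then $\eta_{|u||v|}$ holds at $(u,v,d-1)$, $\Theta$ holds everywhere, and $\varphi$ holds at $(\varepsilon,\varepsilon,-\kappa-1)$.
\end{proof}

\section{Merged forks: the layered and cyclic types}\label{s:forks}

In this section $\Phi$ is a Horn sentence that merges forks. For a world $a$, let $D_n(a)$ be the set of tall worlds $y$ with $aR^ny$.

\begin{lemma}\label{l:merge}
If $a$ is deep and $x\in D_n(a)$, then the set of tall successors of $x$ is $D_{n+1}(a)$.
\end{lemma}
\begin{proof}
One inclusion is clear, and so is the case $n=0$. Let $n\ge1$ and $y\in D_{n+1}(a)$. Take $u\in D_{n-1}(a)$ with $uRx$, and $v\in D_n(a)$ with $vRy$. By induction $uRv$, so $uR^2y$. Lemma~\ref{l:compact} gives $xRy$.
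\end{proof}

\subsection{The upper bounds for the layered type}

\begin{lemma}\label{l:layered}
Let $\Phi$ be layered. In cases (U) and (B), local satisfiability is in \NP{} and combined satisfiability is in \PSpace.
\end{lemma}
\begin{proof}
Let $\A$ be a model with $\varphi$ true at $w$. Take the part of $\A\times\Z$ reachable from $(w,0)$, labelled through the first coordinate. It satisfies $\Phi$ by Lemma~\ref{l:types}(b). The projection is bijective on successor sets, so it is a model. It consists of levels $L_0,L_1,\dots$, and edges go only from one level to the next.

We select weighted sets $Y_n\subseteq L_n$, starting with $Y_0=L_0$. Split $L_{n+1}$ into the \emph{height classes} $0,\dots,\kappa$, where class $\kappa$ contains all tall worlds. Thin each class for its nonempty intersections with the sets $R(y)$, $y\in Y_n$, and let $Y_{n+1}$ be the result. The blow-up is a model, and every selected world except the root has a selected predecessor.

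We claim that the sizes $|Y_n|$ have a common polynomial bound. For $n\le\kappa$ this holds since $\kappa$ is constant. For $n\ge\kappa$, every $y\in Y_n$ is reachable from some $a\in Y_\kappa$, and $a$ is deep. By Lemma~\ref{l:merge}, the set of tall successors of $y$ is empty or equals $D_{n+1-\kappa}(a)$. So class $\kappa$ is always thinned for at most $|Y_\kappa|$ different sets. A class $h<\kappa$ is thinned only for worlds of $Y_n$ from classes above $h$. The claim follows by downward induction on $h$.

For local satisfiability, guess the weighted levels up to the modal depth of $\varphi$, check $\Phi$, and evaluate $\varphi$ at the root.

For combined satisfiability, guess the labelled weighted levels one by one, allowing empty levels. Besides the current level $Y_n$, store the list of all subframes of $Y_0\cup\dots\cup Y_n$ with at most $k$ worlds, in which the worlds of $Y_n$ keep their names and the others are anonymous. This list has polynomial size, and it can be updated from the edges between $Y_n$ and $Y_{n+1}$. Check that the root is labelled with $\varphi$, that all labels contain $\psi$ and are correct, and that all listed subframes satisfy $\Phi$. A model exists iff this process has an infinite run, that is, a run longer than its number of states. This is decidable in nondeterministic polynomial space, hence in \PSpace.
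\end{proof}

\subsection{The upper bound for the cyclic type}

A \emph{component} is a strongly connected component that contains an edge, possibly a loop. All its worlds are central.

\begin{lemma}\label{l:comp}
Let $\Phi$ be cyclic. In every frame satisfying $\Phi$:
(a) every walk of length $2\kappa+d+1$ meets a component;
(b) no walk leads from one component to another;
(c) for each component $C$, there are at most $d+1$ different sets $R(x)\cap C$ with $x\in C$.
\end{lemma}
\begin{proof}
(a) The walk contains consecutive central worlds $x_0,\dots,x_{d+1}$. By \eqref{eq:long}, $x_{d+1}\in D_1(x_0)$. Lemma~\ref{l:merge} then gives $x_{d+1}Rx_2$, which closes a cycle.

(b) Let $a$ lie in a component. All sets $D_n(a)$ are nonempty, infinitely many contain $a$, and every world of $D_n(a)$ sees every world of $D_{n+1}(a)$. So every tall world reachable from $a$ reaches $a$.

(c) Let $a\in C$. We have $\emptyset\ne D_{d+1}(a)\subseteq D_1(a)$, so $D_{d+2}(a)=D_2(a)$ by Lemma~\ref{l:merge}. Each $D_n(a)$ determines the next. Hence every set $R(x)\cap C$ equals $D_n(a)\cap C$ for some $n$ with $1\le n\le d+1$.
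\end{proof}

\begin{lemma}\label{l:cyclic}
Let $\Phi$ be cyclic. Combined satisfiability is in \NP{} in case (U), and in case (B) if all clauses of $\Phi$ have tree premises.
\end{lemma}
\begin{proof}
Take a model $\A$. A world outside the components is \emph{lower} if it is reachable from a component, and \emph{upper} otherwise. Predecessors of upper worlds are upper. By Lemma~\ref{l:comp}(b), successors of lower worlds are lower. By Lemma~\ref{l:comp}(a), upper worlds have bounded depth and lower worlds have bounded height.

Arrange the worlds in a constant number of \emph{strata}: first the upper worlds by increasing depth, then one \emph{middle} stratum containing all components, then the lower worlds by decreasing height. Every edge goes to a later stratum or stays inside a component. Process the strata in order. At each one, let $A_1,\dots,A_t$ be the set $W$ and the sets $R(y)$ for the worlds $y$ selected so far. Including $W$ ensures that some world labelled with $\varphi$ survives. Thin every stratum except the middle one for $A_1,\dots,A_t$.

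In case (U), thin the middle stratum in the same way. Then, in each component containing a selected world, also select samples of the at most $d+1$ sets from Lemma~\ref{l:comp}(c). The final result is a saturated set of polynomial size.

In case (B) we also copy whole components. Call a component \emph{pinned} if some selected upper world has a successor in it and none in any other component. At most $t$ components are pinned; give them multiplicity $\nu(C)=1$. For the others, choose multiplicities $\nu(C)$ by applying Lemma~\ref{l:support}(b) to the vectors $(\#(A_1\cap C),\dots,\#(A_t\cap C))$. Thin each component of positive multiplicity for $A_1,\dots,A_t$ and its sets from Lemma~\ref{l:comp}(c).

After the lower strata are processed, blow up the selected worlds. Then replace each blown-up component $C$ by $\nu(C)$ copies, with no edges between different copies and with all other edges inherited. The labelling of the resulting structure $\A'$ is correct. The projection $\pi:\A'\to\A$ preserves edges, and it reflects them except between different copies of one component. No walk joins two such copies, since its projection would stay inside that component.

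Suppose an assignment $f$ violates a clause with conclusion $xRy$ in $\A'$. As $\pi f$ satisfies the premise, $f(x)$ and $f(y)$ lie in different copies of some unpinned component $C$. On the path from the root of the premise to $y$, let $v$ be the first variable with $\pi f(v)\in C$. Then $f(v)$ lies in the same copy as $f(y)$, so $x$ is not in the subtree of $v$. Hence $v$ has a parent, and $\pi f$ maps it to a selected upper world. Since $C$ is not pinned, this world has a successor in another component $C'$. Redefine $\pi f$ on the subtree of $v$, sending it along an infinite walk in $C'$ that starts at this successor. The premise still holds in $\A$, so the clause gives an edge from $C$ to $C'$. This contradicts Lemma~\ref{l:comp}(b).

Thus $\A'$ is a model with a description of polynomial size. Given such a description, we check the labels by arithmetic, and we check $\Phi$ after capping all weights and multiplicities at $k$.
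\end{proof}

\subsection{A cyclic class for which the coding of numbers matters}

The restriction to tree premises cannot be dropped. The reason is that large numbers, through the pigeonhole principle, can force worlds to have predecessors.

\begin{lemma}\label{l:binary}
There is a cyclic equality-free Horn sentence for which local satisfiability with numbers in binary is \NExpTime-hard.
\end{lemma}
\begin{proof}
Let $\mathit{sh}_s(x,y)$ abbreviate $\exists uz\,(xRu\wedge yRu\wedge uRz\wedge uR^sz)$. In a premise, its existential quantifiers become universal quantifiers of the clause. Let $\Phi$ consist of
\begin{align}
 uRx\wedge xR^6z&\to xRx,\label{c1}\\
 xRx\wedge xRy\wedge yRz&\to xRz,\label{c2}\\
 xRy\wedge yRy\wedge yRz&\to xRz,\label{c3}\\
 xRx\wedge yRy\wedge xRy&\to yRx,\label{c4}\\
 xRx\wedge yRy\wedge\mathit{sh}_s(x,y)\wedge\mathit{sh}_{s+2}(x,y)&\to xRy\qquad(s=2,3).\label{c5}
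\end{align}
In endless frames $\Phi$ makes $R$ an equivalence relation, so $\Phi$ is cyclic.

Take an instance of the tiling problem of Section~\ref{s:ordlow}, and let $M=4^n$. Each world carries a \emph{datum}: a cell of the square and a tile, coded in binary. With further variables $e,c,q_2,\dots,q_5$, put
\begin{align*}
 \alpha_s&=q_s\wedge\D e\wedge\D^se&&(s=2,\dots,5),\\
 \theta_s&=c\wedge\D^6\top\wedge\D_{\le1}c\wedge\D\alpha_s\wedge\D\alpha_{s+2}\wedge\delta_s&&(s=2,3).
\end{align*}
Here $\delta_2$ says that there is an $\alpha_3$-successor, and that all $\alpha_2$- and $\alpha_3$-successors carry the current datum. The formula $\delta_3$ says that all $\alpha_3$-successors carry the current datum. If the current cell has a right neighbour, $\delta_3$ also says that some $\alpha_2$-successor differs from the current world in the parity of the first coordinate, and that all such successors carry this neighbour and a matching tile. It says the same for the upper neighbour and the second coordinate. The comparisons can be made bit by bit, so these formulas have polynomial size. Let
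\[
 \varphi=\D_{\le1}e\wedge\D(\alpha_2\wedge[\text{origin},t_0])\wedge\bigwedge_{s=2,3}\bigl(\D_{\ge M}\theta_s\wedge\D_{\le M}\alpha_s\wedge\D_{\le1}\alpha_{s+2}\bigr).
\]

Suppose $\varphi$ holds at $o$, and let $s\in\{2,3\}$. The $\theta_s$-successors of $o$ are reflexive by \eqref{c1}. By \eqref{c2} and \eqref{c3}, $o$ sees everything reachable from them. So they all reach the same unique $e$-world and see the same unique $\alpha_{s+2}$-world. If two of them shared an $\alpha_s$-successor, \eqref{c5} would join them by an edge, contradicting $\D_{\le1}c$. There are at least $M$ of them, and $o$ has at most $M$ successors satisfying $\alpha_s$. Hence every $\alpha_s$-successor of $o$ is seen by one of them.

By $\delta_2$, the datum of each $\alpha_2$-successor of $o$ also occurs at an $\alpha_3$-successor of $o$. By $\delta_3$, its right and upper neighbours then occur at $\alpha_2$-successors of $o$, with matching tiles. So all $M$ cells occur at $\alpha_2$-successors of $o$, each exactly once, and we have a tiling.

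Conversely, given a tiling, take the following worlds, with $p$ ranging over the cells:
\begin{itemize}
\item a path $z_4\to\dots\to z_0$, with $e$ true only at $z_0$;
\item worlds $a^2_p,a^3_p,a^4,a^5$, where each world with superscript $s$ satisfies $q_s$ and sees exactly $z_0$ and $z_{s-1}$;
\item for $s=2,3$, worlds $c^s_p$ satisfying $c$, each seeing itself, all $z_i$, $a^s_p$ and $a^{s+2}$; in addition $c^2_p$ sees $a^3_p$, and $c^3_p$ sees $a^2_{p'}$ for the right and upper neighbours $p'$ of $p$;
\item a root that sees all other worlds.
\end{itemize}
The variables $c$ and $q_s$ are false elsewhere. Worlds with subscript $p$ carry $p$ and its tile. Then $\varphi$ holds at the root. The worlds $a$ and $z$ have height at most $5$, and \eqref{c1}--\eqref{c4} are immediate. Among the worlds $a$ and $z$, for $s\ge2$, only those with superscript $s$ satisfy $\exists z\,(uRz\wedge uR^sz)$. So two different reflexive worlds related by $\mathit{sh}_{s+2}$ are $c^s_p$ and $c^s_{p'}$ with $p\ne p'$, and these are not related by $\mathit{sh}_s$. Thus \eqref{c5} holds too.
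\end{proof}

\section{The branching type and the remaining lower bounds}\label{s:branch}

We use two known bounds for graded modal logic over all frames, with numbers in binary. Local satisfiability is in \PSpace{} \citep{Tob01}. Combined satisfiability is in \ExpTime, by the standard translation into the guarded two-variable fragment with counting \citep{PH07}.

\begin{lemma}\label{l:branch}
If the Horn sentence $\Phi$ is branching, then local satisfiability is in \PSpace{} and combined satisfiability is in \ExpTime, with numbers in binary.
\end{lemma}
\begin{proof}
A \emph{quasi-tree} is a rooted tree with some loops and some edges from children to parents added. We first turn a model $\A$, which we may take countable, into a quasi-tree model. Let $E=E(\Phi)$. We build an induced subframe of $\T_E\times\A$, which satisfies $\Phi$ by Lemma~\ref{l:types}(a).

Start with a pair $(t,w)$ such that $\varphi$ holds at $w$. When a pair $(t,w)$ is processed, its successors among the pairs built so far are at most itself and its parent. For every $v\in R(w)$ that is not the second coordinate of such a successor, add $(t',v)$ for a fresh child $t'$ of $t$. If $(t,w)$ sees both itself and its parent, their second coordinates differ: otherwise the parent would be reflexive too, and $(t,w)$ would not have been added. So the projection to $\A$ is bijective on successor sets, and the result is a model.

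Next we express $\Phi$ by local conditions. The \emph{profile} of a node $t$ is the set of isomorphism types of pointed subframes consisting of $t$ and at most $k$ of its descendants. There are constantly many profiles. The members of the profile of $t$ are obtained as follows: choose at most $k$ children and one member of the profile of each, attach these to $t$, and keep $t$ and at most $k$ other worlds. This rule depends only on whether $t$ has a loop and on the numbers, capped at $k$, of children with a given profile and with or without an edge back to $t$.

Suppose that sets of isomorphism types are assigned to the nodes so that the rule holds everywhere. Then each assigned set contains the true profile, by induction on the distance from $t$ to the farthest world of the subframe. Hence a quasi-tree satisfies $\Phi$ iff it has such an assignment in which all members of the root's set satisfy $\Phi$.

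Encode a quasi-tree by its underlying tree. Use variables for the label of a node, the label of its parent, its loop, its edge to the parent, and its assigned set. A graded formula $\Theta$ of polynomial size says that the children record the current label, that the rule holds, and that the label contains $\psi$ and is correct. For the last part, $\D_{\ge n}\chi$ requires $n$, $n-1$ or $n-2$ children labelled with $\chi$, according to what the loop and the parent contribute. A formula $\Theta_0$ says that the node is labelled with $\varphi$, has no edge to a parent, and has an assigned set whose members satisfy $\Phi$. Unravelling preserves graded formulas, so the input has a model iff $(\Theta_0,\Theta)$ is satisfiable over all frames.

For local satisfiability, cut the quasi-tree at the modal depth $n$ of $\varphi$, and recompute the labels and profiles. This preserves $\Phi$ and the truth of $\varphi$ at the root. So it suffices to test local satisfiability of $\Theta_0\wedge\Box^{n+1}\bot\wedge\bigwedge_{i\le n}\Box^i\Theta$ over all frames.
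\end{proof}

The remaining lower bounds need no counting. They correspond to bounds of \citet{MOK15}, and we give short proofs for our definition of the types.

\begin{lemma}\label{l:low}
If the Horn sentence $\Phi$ is branching, local satisfiability is \PSpace-hard and global satisfiability is \ExpTime-hard. If it is layered, global satisfiability is \PSpace-hard.
\end{lemma}
\begin{proof}
For the basic language over all frames, local satisfiability is \PSpace-hard \citep{Lad77} and global satisfiability is \ExpTime-hard \citep{Spa93}. By renaming subformulas, the latter holds for modal depth one. Take fresh variables $c_0,c_1,c_2$, with indices modulo $3$. In the local case, relativize each diamond in the scope of $i$ other diamonds to $c_{i+1}$. In the global case, require exactly one $c_i$ at each world, and relativize the diamonds to $c_{i+1}$ where $c_i$ holds.

A countable tree model of the original formula embeds in $\T$. Take the induced subframe of $\T_{E(\Phi)}$, and let $c_i$ mark the distance from the root modulo $3$. The relativized diamonds then range over children only, so the translation holds. Conversely, given a model of the translation, take the worlds $(w,i)$, with an edge to $(v,i+1)$ whenever $wRv$ and $c_{i+1}$ holds at $v$. In the global case keep only the pairs $(w,i)$ with $c_i$ true at $w$. This is a model of the original formula.

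For the layered type, take a deterministic polynomial-space machine and an input. Let each world carry a configuration and a binary counter whose maximum exceeds the running time. The formula says that there is a successor, and that all successors carry the next counter value and the next configuration. Halting configurations repeat, and the initial configuration is restored when the counter overflows. The formula also says that the configuration is accepting when the counter is maximal. In a global model, any infinite walk contains the whole computation, so the machine accepts. If the machine accepts, a periodic labelling of $\Z$ is a model by Lemma~\ref{l:types}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The type is computable by Lemma~\ref{l:compute}. The upper bounds follow from Theorem~\ref{thm:long} and Lemmas~\ref{l:layered}, \ref{l:cyclic} and~\ref{l:branch}. Decidability does not depend on the coding of numbers. Since $\Phi$ is satisfiable, all three problems contain propositional satisfiability. The other lower bounds are Lemmas~\ref{l:ordlow}, \ref{l:binary} and~\ref{l:low}, and combined satisfiability inherits them.
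\end{proof}

\section{Horn classes with converse: undecidability without counting}\label{s:conv}

With converse, the shape of a frame near a world can encode a colour that both modal formulas and Horn premises can read.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We use seventeen colours: the pairs $(i,j)\in\Z_4^2$ and a colour $*$. A pair is \emph{even} or \emph{odd} according to the parity of $i+j$, and $*$ is even. Number the colours by $s(c)\in\{1,\dots,17\}$, and put
\[
 \gamma_c=\D^{s(c)}(\D^-)^{40}\top\quad\text{for odd }c,\qquad
 \gamma_c=(\D^-)^{s(c)}\D^{40}\top\quad\text{for even }c.
\]
The first-order translation $\gamma_c(x)$ is an existentially quantified conjunction of atoms, so it may occur in a Horn premise. Let $\Phi$ consist of the clauses
\[
 \gamma_a(x)\wedge\gamma_b(u)\wedge\gamma_c(v)\wedge\gamma_e(y)\wedge xRu\wedge vRu\wedge vRy\ \to\ xRy,
\]
where $a,c$ are even, $b,e$ are odd, and either $a=*$ or $a,b,c,e$ are the corners of a unit square of $\Z_4^2$, in clockwise or anticlockwise order. In a tree the premise implies $x=v$, so $\Phi$ holds in all trees.

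We reduce from the undecidable problem of tiling a quadrant \citep{Ber66}. For each pair $c$, take a variable $p_c$, and call a world satisfying $p_c\wedge\gamma_c$ a \emph{$c$-world}. Its \emph{neighbours} are its successors if $c$ is even and its predecessors if $c$ is odd. Let $\Theta$ say that each $(i,j)$-world has exactly one tile, that its neighbours include an $(i+1,j)$-world and an $(i,j+1)$-world, and that all such neighbours have matching tiles. Put
\[
 \varphi=\gamma_*\wedge\D(p_{(1,0)}\wedge\gamma_{(1,0)})\wedge\Box(\Theta\wedge\Box^-\Theta).
\]

Suppose $\varphi$ holds at $o$, and let $w_{1,0}$ be a $(1,0)$-world seen by $o$. Move from $w_{1,0}$ along the neighbours that $\Theta$ provides. By the clauses with $a=*$, the world $o$ sees every odd world reached in this way. Every even world reached is a predecessor of an odd one. So $\Theta$ holds throughout, and we can choose a row $w_{i,0}$, $i\ge1$, and a column $w_{i,j}$, $j\ge0$, above each of its worlds. By induction on $j$, the clauses for unit squares make $w_{i+1,j}$ a neighbour of $w_{i,j}$. The tiles of the worlds $w_{i,j}$ form a tiling.

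Conversely, given a tiling, take the grid $\N^2$, coloured modulo $4$, with each grid edge directed from its even end to its odd end. Add a world $o$ of colour $*$ that sees all odd points. Call these worlds \emph{main}. To each odd main world of colour $c$, attach a fresh path of length $s(c)$ leaving it, and a fresh path of length $40$ entering the end of the first path. To each even main world attach the same gadget with all edges reversed.

An odd main world has only one maximal forward walk. The last world of that walk has depth $40$, and the others have depth at most $17+1+16$. So among the odd colours, the main world satisfies $\gamma_c$ exactly for its own colour $c$. The same holds dually for even main worlds and even colours.

An instance of a clause can fail only if $x\ne v$ and $u\ne y$. Then $v$ has two successors and $u$ has two predecessors, and an edge $vRu$ with these properties joins main worlds. Hence $x$ and $v$ are even main worlds, $u$ and $y$ are odd main worlds, and the four have the stated colours. If $a=*$, then $x=o$. Otherwise the four worlds are the corners of a unit square. In both cases $xRy$, so $\Phi$ holds. Making $p_c$ true exactly at the grid points of colour $c$, and placing the tiles, satisfies $\varphi$ at $o$.

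In this model every world is at most $60$ steps from $o$, ignoring directions. So the formula saying that $\varphi$ holds within $60$ forward or backward steps is globally satisfiable iff a tiling exists.
\end{proof}

\section{Conclusions}

Graded modal logic is decidable over every universal Horn class of frames and over every universal class of transitive frames. Seriality may be added to any of these classes, since it is expressed by the global conjunct $\D\top$. Over Horn classes and with numbers in unary, counting raises the complexity only in the ordered type. Converse behaves differently: it can be undecidable over a class whose graded logic without converse is simply that of all frames.

We leave two questions open. The first is the exact complexity with numbers in binary for all sentences with equality and for all cyclic sentences. Lemma~\ref{l:binary} shows that the type alone does not determine it. The second is a classification of the languages with converse over clauses with tree premises. The clauses in Theorem~\ref{thm:conv} are not of this form.

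\end{document}
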